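# Kakeya's needle problem for circular arcs and curved surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** A set in $\mathbb R^d$ has the strong Kakeya property if it can be moved continuously to any other position while sweeping an arbitrarily small volume. The question of which circular arcs have this property goes back to Cunningham. Chang and Csörnyei proved it for arcs shorter than a semicircle. We show that no other arcs have it. More generally, in every dimension, a closed subset $E$ of the unit sphere has the property if and only if $E\cup(-E)$ is not the whole sphere. We also give a necessary and sufficient condition for compact subanalytic pieces of real-analytic surfaces in $\mathbb R^3$. The motions are built by the two-level doubling construction that Plakhov used in Newton's problem of minimal resistance.

**Mathematics subject classifications:** 28A75, 53A17

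**Key words and phrases:** Kakeya needle problem, strong Kakeya property, Besicovitch construction, Killing fields.

## 1 Introduction

**1.1.** Consider a thin rigid shell moving through a medium of particles at rest. It has to be brought to a prescribed position, and one wants it to touch as few particles as possible. If the shell is a segment in the plane, this is Kakeya's problem, and Besicovitch [1] showed that the swept area can be arbitrarily small.

A segment can slide along itself at no cost, and so can a circular arc. Cunningham [4] asked whether an arc can be moved as economically as a segment. For a full circle this is impossible, since the interior points cannot escape without being touched. For short arcs it is possible [7, 3]. To our knowledge, the question has remained open for all arcs from the semicircle up to the full circle, where the interior points can escape through the gap.

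Here we answer this question and its analogue in all dimensions, and then treat general surfaces. In brief, what matters is whether the shell, by sliding along itself, can get rid of any prescribed normal line.

**1.2.** Let $d\ge2$. We write $|\cdot|$ for Lebesgue measure and $\operatorname{area}(\cdot)$ for $(d-1)$-dimensional Hausdorff measure. Rigid motions are assumed to preserve orientation.

**Definition 1.** A *motion* is a continuous path $g_t$, $0\le t\le1$, of rigid motions of $\mathbb R^d$ with $g_0=\mathrm{id}$. A compact set $E$ *sweeps* the set $\bigcup_t g_tE$. It has the *strong Kakeya property* if, for every rigid motion $g$ and every $\varepsilon>0$, there is a motion with $g_1=g$ in which it sweeps a set of measure less than $\varepsilon$.

**Problem 1.** *Which closed subsets of the unit sphere $S^{d-1}$ have the strong Kakeya property?*

**Problem 2.** *Which compact pieces of analytic surfaces in $\mathbb R^3$ have it?*

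**Definition 2.** A *shell* is a compact subset $E$ of a given embedded $C^1$ hypersurface $\Sigma$. We denote by $\ell_x$ the normal line of $\Sigma$ at $x$, and put $N(E)=\{\ell_x:x\in E\}$. The lines of the compact set $N(E)$ are called *normal to $E$*.

Let $V$ be the space of Killing fields $Y(x)=Ax+b$, where $A$ is skew-symmetric. The time-one map of $Y$ is denoted by $\exp Y$.

**Definition 3.** Let $\mathfrak g\subset V$ consist of the fields tangent to $\Sigma$. The *sliding group* $G$ is the group generated by $\exp\mathfrak g$. A line is *persistent* if it is normal to $gE$ for every $g\in G$. We put
$$E_*=\{x\in E:\ \ell_x\text{ is persistent}\}.$$

The following theorems solve Problems 1 and 2.

**Theorem 1.** *A shell with no persistent lines has the strong Kakeya property.*

**Theorem 2.** *A closed set $E\subset S^{d-1}$ has the strong Kakeya property if and only if $E\cup(-E)\ne S^{d-1}$. If $E\cup(-E)=S^{d-1}$, then in every motion taking the center from $a$ to $b$ the set $E$ sweeps a volume of at least $|B_a\setminus B_b|$. Here $B_a$ is the open unit ball centered at $a$.*

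**Theorem 3.** *Let $E$ be a shell in a connected real-analytic hypersurface $\Sigma$ whose sliding group is compact.*

*(a) If $\operatorname{area}(E_*)=0$, then $E$ has the strong Kakeya property.*

*(b) If $E_*$ has nonempty interior in $\Sigma$, then it does not.*

Thus a spherical cap has the property exactly when it is smaller than a hemisphere.

**Remark 1.** A hemisphere translated along its axis sweeps the volume $|B_a\setminus B_b|+O(|a-b|^3)$. So the bound in Theorem 2 is asymptotically sharp for short displacements.

Csörnyei, Héra and Laczkovich [5] proved that a closed connected plane set which can be moved between two different positions within an arbitrarily small area lies in a line or in a circle. Together with Besicovitch's theorem and Theorem 2, this gives the following.

**Corollary 1.** *The compact connected plane sets with the strong Kakeya property are exactly the points, the segments, and the circular arcs shorter than a semicircle.*

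**Remark 2.** If $\mathfrak g$ contains a field $Y$ without zeros, then there are no persistent lines. Indeed, for a suitable origin $Y(x)=Ax+b$ with $Ab=0$ and $b\neq0$. Since $\langle Y,b\rangle=|b|^2\ne 0$, no normal line is parallel to $b$. The set $\exp(sY)E$ stays at a bounded distance from $sb$, so for large $s$ it misses any given line not parallel to $b$.

**Corollary 2.** *A compact subanalytic subset $E$ of a connected real-analytic surface in $\mathbb R^3$ has the strong Kakeya property if and only if $E_*$ has empty interior in that surface.*

*Proof.* If $\mathfrak g$ contains a field without zeros, apply Remark 2 and Theorem 1. Otherwise all nonzero elements of the Lie algebra $\mathfrak g$ are rotations. Any two of their axes meet, because rotations about skew or distinct parallel axes have a linear combination without zeros. Two rotations about distinct intersecting axes generate all rotations about the common point. Hence $G$ is trivial, $SO(2)$ or $SO(3)$, and Theorem 3 applies.

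Relatively compact subanalytic sets are stable under projections and Boolean operations [2], so $E_*$ is subanalytic. It therefore has either zero area or nonempty interior. ∎

For pieces $E$ with nonempty interior, the outcome is as follows.

| Surface | Strong Kakeya property |
|---|---|
| cylindrical (including planar) or helicoidal | always |
| sphere | if and only if $E\cup(-E)$ is not the whole sphere |
| any other surface of revolution | if and only if $E_*$ has empty interior |
| any other surface | never |

For instance, the lateral surface of a truncated circular cone lacks the property, but acquires it when an arbitrarily thin sector is cut out. A sphere with two small opposite holes has the property, while a sphere with one hole, even a nearly hemispherical one, does not.

**Remark 3.** We do not claim a criterion for all shells. Theorem 3 says nothing when $E_*$ is nowhere dense and has positive area. It also leaves out bounded nonclosed sliding groups, which can occur for $d\ge4$.

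**1.3.** Let us compare these results with earlier ones. Davies [6] extended Besicovitch's theorem to finite unions of parallel segments. Héra and Laczkovich [7] treated arcs of the unit circle of length less than $1.32$.

The closest work is that of Chang and Csörnyei [3]. They showed that a rectifiable plane set can be moved within a small area if at each moment one deletes a small part of it, selected according to the normal lines. For the circle this part consists of two opposite arcs, which gives the result for arcs shorter than a semicircle. The planar cases of Theorem 1 and of Lemma 3 below are essentially theirs, as is the idea of sliding the set away from the deleted part. In $\mathbb R^3$, Kökényesi [8] established the property for the square and for a large class of cylindrical surfaces. We know of no earlier result for spherical caps with $d\geq3$, or of an earlier criterion for surfaces.

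Our construction comes from Plakhov's solution of Newton's problem under the single-impact assumption [9]. There, a triangle is doubled repeatedly in the manner of Besicovitch, so that the resulting "valleys" overlap heavily. The angles left uncovered are then filled with affine copies of the same figure. We carry out both steps in the space $V$, where the triangles and the uncovered angles become edges of a polygonal line. In this form they are related to the Venetian blinds of [3], and they work in any dimension.

The negative results rest on a different observation: a crossing of the shell can be chosen so that it is a first crossing at all feet of a common normal simultaneously. In Theorem 3 we select such crossings by touching with paraboloids, a device borrowed from the Alexandrov–Bakelman–Pucci estimate.

Section 2 contains the proof of Theorem 1. Theorems 2 and 3 are proved in Section 3.

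## 2 Proof of Theorem 1

### 2.1 The basic construction

For a line $\ell$ with unit direction $n$, define a linear functional on $V$ by
$$\omega_\ell(Y)=\langle Y(x),n\rangle,\qquad x\in\ell .$$
It does not depend on the choice of $x\in\ell$. It is nonzero and is defined up to sign. We abbreviate $\omega_{\ell_x}$ to $\omega_x$. Thus $\omega_x(Y)$ is the normal velocity of the shell at $x$.

Different lines give nonproportional functionals. Indeed, the values on translations determine $\pm n$, and $\langle A(x-x'),n\rangle=0$ for all skew-symmetric $A$ only if $x-x'$ is parallel to $n$.

We fix a scalar product on $V$ and identify functionals with vectors.

**Lemma 1.** *Any two elements of $G$ can be joined by a path $h_t$ in $G$ such that $|\bigcup_t h_tE|=0$.*

*Proof.* Let $Y\in\mathfrak g$. The $C^1$ map $(s,x)\mapsto\exp(sY)x$ from $\mathbb R\times\Sigma$ to $\mathbb R^d$ has zero Jacobian, so its image is a null set. Any two elements of $G$ are joined by finitely many paths $s\mapsto h\exp(sY)$, and each of these sweeps a null set. ∎

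**Lemma 2.** *Let $F$ be a shell and let $Q\subset V$ be a finite union of segments. Then*
$$\limsup_{\tau\to0+}\frac1\tau\Big|\bigcup_{Y\in Q}\exp(\tau Y)F\Big|\le\operatorname{area}(F)\cdot\max_{x\in F}|\omega_x(Q)|,$$
*where $|\omega_x(Q)|$ is the measure of the set $\omega_x(Q)\subset\mathbb R$.*

*Proof.* Cut $F$ by a fine cubic grid whose hyperplanes meet it in a set of zero area. This reduces the claim to the case where $F$ lies in a graph $x_d=f(x')$ with $f\in C^1$. Put $\varphi(p)=p_d-f(p')$, and denote the maximum in the statement by $\mu$.

For $p=\exp(\tau Y)x$ we have, uniformly in $x\in F$ and $Y\in Q$,
$$|p-x|=O(\tau),\qquad\varphi(p)=\tau|\nabla\varphi(x)|\,\omega_x(Y)+o(\tau).$$
Fix a vertical line $p'=\mathrm{const}$ meeting the union in the statement. All points $x$ contributing to this line are within $O(\tau)$ of one of them, say $x_0$. The values of $\varphi$ on the intersection therefore lie within $o(\tau)$ of the set $\tau|\nabla\varphi(x_0)|\,\omega_{x_0}(Q)$. This set is a union of a bounded number of intervals. Hence the intersection has measure at most
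$$\tau\mu\sqrt{1+|\nabla f(p')|^2}+o(\tau).$$
It remains to integrate over the $O(\tau)$-neighborhood of the projection of $F$. ∎

A *chain* is a polygonal line in $V$ with finitely many edges. If its edges are colored, $Q_i$ denotes the union of the edges of color $i$. The next lemma is the main step, and its proof occupies Subsections 2.2 and 2.3.

**Lemma 3.** *Let $\Omega_1,\dots,\Omega_k$ be compact subsets of $V\setminus\{0\}$ such that no one-dimensional subspace meets all of them. For any $X\in V$ and $\varepsilon>0$ there is a chain from $0$ to $X$, colored with the colors $1,\dots,k$, such that*

*(A) the chain lies within distance $1$ of the segment $[0,X]$;*

*(B) $|\omega(Q_i)|\le\varepsilon$ for all $i$ and all $\omega\in\Omega_i$.*

We now turn chains into motions. The exceptional set $F$ in the following lemma is needed only for Theorem 3.

**Lemma 4.** *Let $g_1,\dots,g_k\in G$, and let $E_i\subset g_iE$ be compact sets such that no line is normal to all of them. Let $F_1,\dots,F_m$ be shells in the ball $|x|\le R$, with union $F$, and suppose that $g_iE\subset E_i\cup F$ for all $i$. Then for any $X\in V$ and $\delta>0$ there is a motion ending at $\exp X$ in which $E$ sweeps a volume of at most*
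$$\delta+C(1+R)(1+|X|)\sum_j\operatorname{area}(F_j).$$
*The constant $C$ depends only on $d$ and on the scalar product in $V$.*

*Proof.* Apply Lemma 3 to the sets $\Omega_i=\{\pm\omega_\ell:\ell\in N(E_i)\}$, and let $Q$ be the resulting chain. Take a large integer $L$ and put $\tau=1/L$.

The motion consists of $L$ stages, numbered $\nu=0,\dots,L-1$. During stage $\nu$, a point $Y$ runs along the chain. While $Y$ is on an edge of color $i$, the position of the shell is
$$\exp(\nu\tau X)\exp(\tau Y)\,g_i .$$
At each vertex we stop and change the last factor to the one required next, using Lemma 1. In the same way, this factor is changed from the identity at the beginning and back to the identity at the end. These finitely many slidings sweep a null set. Consecutive stages fit together because $\exp(\nu\tau X)\exp(\tau X)=\exp((\nu+1)\tau X)$.

The swept volume is therefore at most
$$\frac1\tau\sum_i\Big|\bigcup_{Y\in Q_i}\exp(\tau Y)E_i\Big|+\frac1\tau\sum_j\Big|\bigcup_{Y\in Q}\exp(\tau Y)F_j\Big| .$$
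By (A), for $x\in F$ we have $|\omega_x(Q)|\le2(1+|X|)|\omega_x|\le C(1+|X|)(1+R)$. By Lemma 2 and (B), the upper limit of the swept volume as $L\to\infty$ does not exceed
$$k\varepsilon\operatorname{area}(E)+C(1+R)(1+|X|)\sum_j\operatorname{area}(F_j).$$
Choose first $\varepsilon$ small and then $L$ large. ∎

Let us deduce Theorem 1. The compact sets $N(gE)$, $g\in G$, have empty intersection. Hence so do finitely many of them, say $N(g_1E),\dots,N(g_kE)$. Lemma 4 with $E_i=g_iE$ and $F=\emptyset$ shows that any position $\exp X$ can be reached with an arbitrarily small swept volume. Every rigid motion is the product of a translation and a rotation, and each of these has the form $\exp X$. Performing two motions in succession proves the theorem.

### 2.2 Proof of Lemma 3

We first state a special case with two colors. Let $s(\omega,\omega')$ be the sine of the angle between two nonzero vectors. It is a metric on the set of one-dimensional subspaces, and $s(\omega,\omega')\le|\omega-\omega'|$ for unit vectors.

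**Lemma 5.** *Let $\omega_1,\omega_2$ be unit vectors with $s(\omega_1,\omega_2)\ge\sigma>0$. Let $D_i$ be the set of unit vectors $\omega$ with $|\omega-\omega_i|\le\sigma/50$. For any $X\in V$ and $\eta>0$ there is a two-colored chain from $0$ to $X$, lying within distance $\eta$ of $[0,X]$, such that $|\omega(Q_i)|\le\eta$ for $\omega\in D_i$, $i=1,2$.*

This lemma is proved in Subsection 2.3. To derive Lemma 3 from it, we may assume that the sets $\Omega_i$ consist of unit vectors. By compactness, there is $\sigma\in(0,1)$ such that every set of unit vectors of $s$-diameter at most $2\sigma$ misses at least one $\Omega_i$.

Cover the unit sphere of $V$ by finitely many closed caps of radius $\sigma/50$. Call two caps *far* if the $s$-distance between their centers is at least $\sigma$. Let $M$ be the number of far pairs.

We modify the chain $M$ times, once for each far pair. Each edge carries a list of caps, which are said to be *settled* on it. For a cap $D$, let $Q(D)$ be the union of the edges on which $D$ is settled, and put
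$$\mu(D)=\sup_{\omega\in D}|\omega(Q(D))|.$$
Initially the chain is the single edge $[0,X]$ with an empty list.

Suppose the current chain has $n$ edges and the next far pair is $D,D'$. Replace each edge by a two-colored chain with the same endpoints, obtained by translation from Lemma 5 with a parameter $\eta$. Each new edge inherits the list of the edge it replaces. Add $D$ to its list if it has the first color, and $D'$ if it has the second.

The new edges lie within $\eta$ of the edges they replace. Inheritance therefore increases each of the numbers $\mu(\cdot)$ by at most $2n\eta$. The new entries in the lists add at most $n\eta$. Take $\eta\le1/M$ so small that $3n\eta\le\varepsilon/M$. After all $M$ steps, (A) holds and $\mu(D)\le\varepsilon$ for every cap.

Now consider an edge of the final chain. No two caps that are unsettled on it are far. Their union thus has $s$-diameter at most $\sigma+2\sigma/50<2\sigma$, and so it misses some $\Omega_i$. Give the edge this color $i$.

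If $\omega\in\Omega_i$ and $D$ is a cap containing $\omega$, then $D$ is settled on every edge of color $i$. Hence $Q_i\subset Q(D)$, and (B) follows. ∎

### 2.3 Proof of Lemma 5

The construction has two levels. Chains of the first order are obtained by doubling.

**Lemma 6.** *Let $u,w\in V$ and $m\in\mathbb N$. There is a chain from $0$ to $u$ with edges of two kinds, called valleys and gaps, such that*

*(a) the gaps, as vectors, have the form $\theta_j(u-w)$, where $\theta_j>0$ and $\sum_j\theta_j=1$;*

*(b) if $\omega(u)\,\omega(w)\le0$, then the image of the union of the valleys under $\omega$ has measure at most $2|\omega(u-w)|/m$.*

*Proof.* Put $u_j=u+\frac jm(w-u)$ for $0\le j\le m$. At stage $0$ the chain is the single valley $[0,u]$. At stage $j$ it has $2^j$ valleys, each equal to $2^{-j}u_j$ as a vector. To pass to stage $j+1$, replace each valley by the three consecutive edges
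$$2^{-j-1}u_{j+1},\qquad\frac{2^{-j}}m(u-w),\qquad2^{-j-1}u_{j+1}.$$
Their sum is $2^{-j}u_j$. The outer two are valleys, and the middle one is a gap. The gaps created in one step add up to $(u-w)/m$, so (a) holds at stage $m$.

To prove (b), put $s_j=\omega(u_j)$. Changing the sign of $\omega$ if necessary, we have $s_0\le0\le s_m$. The numbers $s_j$ form an arithmetic progression with difference $h=|\omega(u-w)|/m$, and we may assume $h>0$. At stage $j$ the image of the valleys has measure at most $|s_j|$. This proves (b) if $s_m<h$.

Otherwise let $j_0$ be the first index with $s_{j_0}\ge h$, so that $s_{j_0}<2h$. For $j_0\le j<m$ we have $0\le s_{j+1}/2\le s_j$. Of the two valleys replacing a valley of stage $j$, one shares its initial point and the other shares its final point. By the last inequality, their images lie inside the image of the old valley. So the image of the valleys does not grow after stage $j_0$, and its final measure is less than $2h$. ∎

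**Remark 4.** Point–line duality in the plane spanned by $u$ and $w$ turns an edge into a rotation of a line about one of its points. The valleys become the triangles produced by the doubling procedure of [9], with a different choice of ratios. The gaps become the angles between those triangles, with vertices on the base.

Chains of the second order are obtained by filling the gaps with scaled copies of other chains. The following function keeps track of the repeated filling.

Define the *cost* of a two-colored chain to be
$$\sup_{\omega\in D_1}|\omega(Q_1)|+\sup_{\omega\in D_2}|\omega(Q_2)|,$$
and let $\lambda(X)$ be the infimum of the costs of the chains from $0$ to $X$. Scaling and concatenation show that $\lambda$ is a seminorm on $V$, and clearly $\lambda(X)\le|X|$.

We claim that for each $i=1,2$,
$$\lambda(u)\le\lambda(u-w)\quad\text{whenever}\quad\omega(u)\,\omega(w)\le0\ \text{ for all }\omega\in D_i.\tag{1}$$
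Indeed, take the chain of Lemma 6 and give its valleys the color $i$. Take any two-colored chain from $0$ to $u-w$, of cost $K$, and replace the $j$th gap by a copy of it scaled by $\theta_j$. The result has cost at most $2|u-w|/m+K$. Letting $m\to\infty$ and minimizing over $K$ gives (1).

Let $\Lambda$ be the maximum of $\lambda$ on the unit sphere, and let $|X|=1$. Choose a unit vector $e$ in the span of $\omega_1,\omega_2$ with $\omega_2(e)=0$. Then $|\omega_1(e)|\ge\sigma$. Put
$$a_2=\frac{\omega_1(X)}{\omega_1(e)}\,e,\qquad a_1=X-a_2,\qquad b_i=\frac2{25}\,\omega_i .$$
We have $\omega_i(a_i)=0$ and $|a_i|\le2/\sigma$. Hence for $\omega\in D_i$,
$$|\omega(a_i)|\le\frac1{25}\le\omega(b_i).$$
So (1) applies with $u=a_i+b_i$ and $w=a_i-b_i$. It gives
$$\lambda(a_i)\le\lambda(a_i+b_i)+\lambda(b_i)\le3\lambda(b_i)\le\frac6{25}\Lambda .$$
Thus $\lambda(X)\le\frac{12}{25}\Lambda$ for every unit vector $X$, which forces $\Lambda=0$.

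Finally, given any $X$, take a chain from $0$ to $X$ of cost at most $\eta$. Concatenate $L$ copies of it, each scaled by $1/L$. The cost does not increase, and for large $L$ the new chain lies within $\eta$ of $[0,X]$. This proves Lemma 5. ∎

## 3 Proofs of Theorems 2 and 3

### 3.1 Theorem 2

The sliding group of the sphere is $SO(d)$, which acts transitively on the diameters. If $E\cup(-E)\ne S^{d-1}$, then some diameter is not normal to $E$. Consequently no line is persistent, and Theorem 1 applies.

Now let $E\cup(-E)=S^{d-1}$. Consider a motion, with swept set $S$ and with the center following a path $z(t)$ from $a$ to $b$. The set $S$ is compact, and
$$z(t)-n\in S\quad\text{or}\quad z(t)+n\in S\qquad\text{for all }t\in[0,1],\ n\in S^{d-1}.\tag{2}$$
Condition (2) survives if we replace $z$ by a piecewise linear path with the same endpoints within distance $\eta$ of it, and $S$ by its closed $\eta$-neighborhood. The measure of this neighborhood tends to $|S|$ as $\eta\to0$. So we may assume that $z$ is piecewise linear.

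Define two maps on $[0,1]\times S^{d-1}$ by
$$\Psi_\pm(t,n)=z(t)\pm n .$$
They are Lipschitz, and their Jacobians have the same absolute value $|\langle z'(t),n\rangle|$.

For $p\in B_a\setminus B_b$, let $t(p)>0$ be the first time at which $|z(t)-p|=1$. The function $t(p)$ is lower semicontinuous. Put
$$T=\{(t,n):\ p=\Psi_-(t,n)\in B_a\setminus B_b,\ \ t=t(p)\}.$$
This is a Borel set, and $\Psi_-$ maps it bijectively onto $B_a\setminus B_b$.

We show that $\Psi_+$ is also injective on $T$. Let $(t,n)\in T$, $p=z(t)-n$ and $q=z(t)+n$. For $s<t$ we have $|z(s)-p|<1$, and therefore
$$|z(s)-q|\ge|p-q|-|z(s)-p|>1 .$$
Thus $t$ is the first time at which $|z(t)-q|=1$. So $q$ determines $t$, and then $n$. Taking $s=0$, we also see that $q\notin B_a$.

Split $T$ into $T_-=T\cap\Psi_-^{-1}(S)$ and $T_+=T\setminus T_-$. By (2),
$$\Psi_-(T_-)\subset S\cap B_a,\qquad\Psi_+(T_+)\subset S\setminus B_a .$$
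Both maps are injective on $T$, so the area formula gives $|\Psi_+(T_+)|=|\Psi_-(T_+)|$. Hence
$$|S|\ge|\Psi_-(T_-)|+|\Psi_-(T_+)|=|B_a\setminus B_b| .$$
This is positive for $a\ne b$, and the theorem follows. ∎

### 3.2 Theorem 3

Here $G$ is a compact connected Lie group with Lie algebra $\mathfrak g$. Let $E^+$ be a compact neighborhood of $E$ in $\Sigma$. The elements of $G$ close to the identity map a smaller neighborhood of $E$ in $\Sigma$ into $E^+$. By compactness, there are $h_1,\dots,h_m\in G$ such that every $gE$, $g\in G$, lies in one of the shells
$$M_i=h_iE^+\subset\Sigma_i=h_i\Sigma,$$
and has the same normal lines as $M_i$ at its points.

**Part (a).** The persistent lines form the compact set $P=N(E_*)$.

The map $x\mapsto\ell_x$ is an immersion of $\Sigma$ into the manifold of lines. Indeed, a tangent vector in the kernel of its differential would have to be parallel to $\ell_x$. The same holds for each $\Sigma_i$. Since immersions are locally bi-Lipschitz, $P$ has zero $(d-1)$-dimensional measure. For the same reason, the points of $M_i$ whose normal lines belong to $P$ form a set of zero area.

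Let $O$ be a small open neighborhood of $P$, and let $F_i$ be the set of points of $M_i$ whose normal lines belong to $\overline O$. The sum of the areas of the $F_i$ tends to zero as $O$ shrinks to $P$.

The compact sets $N(gE)\setminus O$, $g\in G$, have empty intersection. Hence so do finitely many of them, corresponding to some $g_1,\dots,g_k$. Let $E_j$ consist of the points of $g_jE$ whose normal lines are not in $O$. Lemma 4 now applies, with $R$ independent of $O$. We conclude as in the proof of Theorem 1.

**Part (b).** We shall bound from below the volume swept in any motion that ends at a sufficiently long translation.

*Step 1: the feet of a normal.* Take a nonempty open set $U\subset E_*$ with a unit normal field $n$. For $x\in U$ and $g\in G$, the line $\ell_x$ is normal to $gE$ at some point $x+cn(x)$, which lies in some $M_i$. The pair $(x,\,x+cn(x))$ is a critical point of the squared distance function on $\Sigma\times\Sigma_i$. A real-analytic function has only finitely many critical values on a compact set [10]. So $c$ belongs to a finite set independent of $x$ and $g$.

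For each such $c$ and each $i$, consider the set of $x\in U$ for which $\ell_x$ is normal to $M_i$ at $x+cn(x)$. It is closed in $U$. After shrinking $U$ finitely many times, each of these sets is either empty or all of $U$.

In the second case the map $x\mapsto x+cn(x)$ is an immersion, since locally it has the left inverse $y\mapsto y-c\tilde n(y)$, where $\tilde n$ is a unit normal field of $\Sigma_i$. We have thus found numbers $c_1,\dots,c_J$ such that the maps $x\mapsto x+c_jn(x)$ are immersions of $U$, and
$$\text{for all }x\in U,\ g\in G,\text{ one of the points }x+c_jn(x)\text{ lies in }gE.\tag{3}$$

*Step 2: a family of graphs.* Choose coordinates so that near the origin $U$ is the graph of a function $f(y)$, $y\in\mathbb R^{d-1}$, with $f(0)=0$, $\nabla f(0)=0$ and $n$ pointing upward. Put $H=D^2f(0)$. By Step 1, the matrices $I-c_jH$ are invertible.

Let $\kappa\in(0,1)$ be a small number depending only on $H$ and the $c_j$. It will be specified in Step 4. Let $\mathfrak m$ be a linear complement of $\mathfrak g$ in $V$. Choose first $r>0$ and then $\rho>0$ small. For $Z\in\mathfrak m$ with $|Z|\le\rho$, the surface $\exp(Z)U$ then contains the graph of a function $f_Z$ over the disc $D=\{|y|\le r\}$, depending analytically on $Z$, and on $D$ we have
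$$\|D^2f_Z-H\|\le\frac\kappa2,\qquad|\nabla f_Z|\le\kappa,\qquad|f_Z-f|\le\frac{\kappa r^2}{128},\qquad|\nabla f_Z-\nabla f|\le\frac{\kappa r}4.\tag{4}$$

With $x=(y,f(y))$, we have
$$f_Z(y)-f(y)=\sqrt{1+|\nabla f(y)|^2}\;\omega_x(Z)+O(|Z|^2).$$
Since $\Sigma$ is analytic and connected, no nonzero $Z\in\mathfrak m$ is tangent to an open piece of it. So, decreasing $\rho$, we can find $\gamma>0$ such that
$$\max_{|y|\le r/8}|f_Z-f|\ge\gamma\qquad\text{for all }Z\in\mathfrak m\text{ with }|Z|=\rho .\tag{5}$$
We also take $\rho$ so small that $(Z,h)\mapsto\exp(Z)h$ is a diffeomorphism from $\{Z\in\mathfrak m:|Z|<2\rho\}\times G$ onto a neighborhood of $G$.

Consider a motion ending at a translation outside this bounded neighborhood, and let $S$ be the swept set. Write $g_t=\exp(Z_t)h_t$ until the first moment when $|Z_t|=\rho$, and rescale time so that this moment is $t=1$. Put $f_t=f_{Z_t}$, and let $n_t$ be the upward unit normal of the graph of $f_t$. By (3), for all $t\in[0,1]$ and $y\in D$, at least one of the points
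$$\Psi_j(t,y)=(y,f_t(y))+c_jn_t(y),\qquad j=1,\dots,J,$$
lies in $S$.

As in Subsection 3.1, we may assume that $Z_t$ is piecewise linear. By (5), after reversing time if necessary, there is $y_0$ with
$$|y_0|\le r/8,\qquad f_1(y_0)\ge f_0(y_0)+\gamma .$$

*Step 3: first contacts.* A *test function* is a polynomial
$$q(y)=\tfrac12\langle(H+\kappa I)y,y\rangle+\langle a,y\rangle+b .$$
By (4), the Hessian of $q-f_t$ lies between $\frac\kappa2I$ and $\frac{3\kappa}2I$.

Let $q_{t,y}$ be the test function having the same value and gradient at $y$ as $f_t$. Let $T$ be the Borel set of pairs $(t,y)$ with $|y|\le r/2$ such that $f_s<q_{t,y}$ on $D$ for all $s<t$.

Put $r_1=\min\{r/8,\sqrt{\gamma/(2\kappa)}\}$. For $|y_1-y_0|<r_1$ and $0<\beta<\gamma/2$, consider the test function $q=q_{0,y_1}+\beta$. It satisfies
$$q(y)-f_0(y)\ge\beta+\tfrac\kappa4|y-y_1|^2\ \text{ on }D,\qquad q(y_0)<f_0(y_0)+\gamma\le f_1(y_0).$$
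So there is a first time $t$ at which $f_t$ touches $q$, at some point $y\in D$. By (4), $f_t-f_0\le\kappa r^2/64$. Hence $|y-y_1|\le r/4$ and $|y|\le r/2$. The contact is thus interior, $q=q_{t,y}$, and $(t,y)\in T$.

The coefficients $(a,b)$ of these test functions fill a set of measure at least
$$(\kappa/2)^{d-1}\,\big|\{y:|y|<r_1\}\big|\,\gamma/2 .$$
The coefficients of $q_{t,y}$ satisfy $a=\nabla f_t(y)-(H+\kappa I)y$ and $db+\langle y,da\rangle=\partial_tf_t(y)\,dt$. The Jacobian of the map $(t,y)\mapsto(a,b)$ is therefore at most $(3\kappa/2)^{d-1}|\partial_tf_t|$ in absolute value. By the area formula,
$$\int_T|\partial_tf_t(y)|\,dt\,dy\ge\mu_0,\tag{6}$$
where $\mu_0>0$ does not depend on the motion.

*Step 4: each $\Psi_j$ is injective on $T$.* Suppose that $\Psi_j(t,y)=\Psi_j(s,y')$, where both pairs are in $T$ and $s\le t$. Put
$$c=c_j,\qquad\xi=\nabla f_t(y),\qquad\xi'=\nabla f_s(y'),\qquad\alpha=|\xi-\xi'|,\qquad\psi=q_{t,y}-f_s .$$
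If $s<t$, then $\psi>0$ on $D$. If $s=t$, then $\psi\ge0$ by convexity. In the estimates below, the implied constants depend only on $H$ and the $c_j$.

With $n=n_t(y)$ and $n'=n_s(y')$, our assumption reads
$$\big(y'-y,\ f_s(y')-f_t(y)\big)=c\,(n-n').\tag{7}$$
Since $|\xi|,|\xi'|\le\kappa$, the horizontal part of (7) gives $y'-y=-c(\xi-\xi')+O(\kappa\alpha)$. Consequently
$$\nabla\psi(y')=\xi+(H+\kappa I)(y'-y)-\xi'=(I-cH)(\xi-\xi')+O(\kappa\alpha).\tag{8}$$

Take the scalar product of (7) with $n$, and use $\langle n-n',n\rangle=|n-n'|^2/2$. This gives
$$f_s(y')=f_t(y)+\langle\xi,y'-y\rangle+O(\alpha^2).$$
The value $q_{t,y}(y')$ has the same expansion. Hence $\psi(y')=O(\alpha^2)$.

By (4), $|\nabla\psi(y)|\le\kappa r/2$, and so $|\nabla\psi(y')|\le2\kappa r$. The point $y''=y'-\nabla\psi(y')/(6\kappa)$ therefore lies in $D$. By the upper bound on the Hessian of $\psi$,
$$0\le\psi(y'')\le\psi(y')-\frac7{48\kappa}|\nabla\psi(y')|^2 .$$
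It follows that $|\nabla\psi(y')|=O(\sqrt\kappa\,\alpha)$. Comparing with (8), we get
$$|(I-cH)(\xi-\xi')|=O(\sqrt\kappa\,\alpha).$$
Since $I-cH$ is invertible, this forces $\alpha=0$ once $\kappa$ is small enough. This is the condition that fixes $\kappa$. Now (7) gives $y'=y$ and $\psi(y)=0$, and hence $s=t$.

*Step 5: the swept volume.* The $y$-derivatives of $\Psi_j$ are orthogonal to $n_t$, and so is $\partial_tn_t$. The Jacobian of $\Psi_j$ thus has absolute value
$$|\partial_tf_t|\,|\det(I-c_jW)|,$$
where $W$ is the shape operator of $U$ at the corresponding point. These points range over a fixed compact subset of $U$. By Step 1, the determinants are bounded below there by a constant $\mu_1>0$.

The sets $T_j=T\cap\Psi_j^{-1}(S)$ cover $T$. By Step 4, the area formula and (6),
$$J\,|S|\ge\sum_j|\Psi_j(T_j)|\ge\mu_1\int_T|\partial_tf_t|\,dt\,dy\ge\mu_0\mu_1 .$$
This bound does not depend on the motion, so $E$ does not have the strong Kakeya property. ∎

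## References

[1] A. S. Besicovitch. The Kakeya problem. *Amer. Math. Monthly* 70 (1963), 697–706.

[2] E. Bierstone and P. Milman. Semianalytic and subanalytic sets. *Publ. Math. IHÉS* 67 (1988), 5–42.

[3] A. Chang and M. Csörnyei. The Kakeya needle problem and the existence of Besicovitch and Nikodym sets for rectifiable sets. *Proc. London Math. Soc.* 118 (2019), 1084–1114.

[4] F. Cunningham, Jr. Three Kakeya problems. *Amer. Math. Monthly* 81 (1974), 582–592.

[5] M. Csörnyei, K. Héra and M. Laczkovich. Closed sets with the Kakeya property. *Mathematika* 63 (2017), 184–195.

[6] R. O. Davies. Some remarks on the Kakeya problem. *Proc. Cambridge Philos. Soc.* 69 (1971), 417–421.

[7] K. Héra and M. Laczkovich. The Kakeya problem for circular arcs. *Acta Math. Hungar.* 150 (2016), 479–511.

[8] M. Kökényesi. Preprint on the strong Kakeya property in $\mathbb R^3$ (quoted from memory; not used in the proofs).

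[9] A. Plakhov. Newton's problem of minimal resistance under the single-impact assumption. arXiv:1405.0122; *Nonlinearity* 29 (2016).

[10] J. Souček and V. Souček. Morse–Sard theorem for real-analytic functions. *Comment. Math. Univ. Carolinae* 13 (1972), 45–51.
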